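# Tight Guarantees for Index Policies in Multi-Sourcing Inventory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an inventory system that can be replenished from $K$ suppliers, where faster suppliers charge higher prices. Demand is Poisson, shortages are backlogged, and the goal is to minimize the long-run average cost. An optimal policy must account for the due date of every outstanding order. An *index policy*, known as the dual-index policy when $K=2$, uses only one base-stock level per supplier.

We prove that the best index policy costs at most twice the optimum, for any number of suppliers, lead times, and costs. We also prove that it costs at most $\sqrt2$ times the optimum plus the cost of holding $2K-1$ units, and that $\sqrt2$ cannot be lowered for any $K\ge 2$. For two suppliers, this improves the asymptotic factor of 1.599528 known for the better of the dual-index and tailored base-surge policies, and it holds at finite parameter values. For three or more suppliers, these appear to be the first constant-factor guarantees.

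## 1. Introduction

Firms can often replenish the same item in several ways. A manufacturer may buy from an offshore plant, a nearshore plant, or a local distributor. A spare parts depot may ship by sea, by air, or by courier. Slow sources are cheap, but they force the firm to commit long before demand is known. Fast sources let the firm correct its position, at a premium.

Even with two suppliers, the optimal orders generally depend on the whole delivery pipeline (Whittemore and Saunders 1977). Research has therefore concentrated on simple rules, and the index policy is among the most studied. For each supplier, it tracks the net inventory plus the units due within that supplier's lead time, and it keeps this quantity above a fixed level. Under Poisson demand its cost has a closed form (Moinzadeh and Schmidt 1991, Song and Zipkin 2009). How far that cost can be from the optimum has remained open. The existing constant-factor guarantees for this model are asymptotic, cover only two suppliers, and allow the firm to switch to a different policy when the index policy performs poorly.

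We study a continuous-review system with unit Poisson demand, linear holding and backlog costs, and $K$ suppliers with deterministic lead times. Let $h$ be the holding cost rate, $\mathcal C^*$ the optimal cost over all nonanticipating policies, and $\mathcal C^{idx}$ the cost of the best index policy. Our contributions are as follows (see also Table 1).

1. We prove that $\mathcal C^{idx}\le 2\,\mathcal C^*$ on every instance. The factor does not depend on the number of suppliers.

2. We prove that $\mathcal C^{idx}\le\sqrt2\,\mathcal C^*+(2K-1)h$ on every instance. The additive term does not depend on the demand rate, lead times, prices, or backlog cost.

3. We show that for every $K\ge2$, no constant below $\sqrt2$ is possible, whatever multiple of $h$ is added. Thus $\sqrt2$ is the exact worst-case ratio of index policies as $\mathcal C^*/h$ grows.

| Suppliers | Policy | Guarantee | Validity | Source |
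|---|---|---|---|---|
| 2 | better of dual-index and base-surge | $1.79\,\mathcal C^*$ | asymptotic | Xin (2022) |
| 2 | better of dual-index and base-surge | $1.599528\,\mathcal C^*$ | asymptotic | Tong and Xu (2026) |
| any $K$ | index | $2\,\mathcal C^*$ | all instances | Theorem 1 |
| any $K$ | index | $\sqrt2\,\mathcal C^*+(2K-1)h$, with $\sqrt2$ tight | all instances | Theorems 2, 3 |

*Table 1. Guarantees under continuous review, Poisson demand, and backlogging.*

Our proofs start from an arbitrary policy and a factor $r$. We construct a mixture of index policies that uses each fast supplier $r$ times as often as that policy does. We then show that the net inventory of the mixture is essentially at most $r$ times as dispersed. The comparison follows the lower tail of a weighted Poisson count across one lead time.

### 1.1. Literature Review

Our work relates to research on multi-sourcing policies and on performance guarantees for simple controls.

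*Multi-sourcing policies.* In periodic review, base-stock policies are optimal for two suppliers whose lead times differ by one period (Fukuda 1964). This fails for larger differences (Whittemore and Saunders 1977) and for three or more delivery modes (Feng et al. 2006). Veeraraghavan and Scheller-Wolf (2008) study the dual-index policy in periodic review. Allon and Van Mieghem (2010) study the tailored base-surge policy, which orders from the slow supplier at a constant rate. In continuous review, Moinzadeh and Schmidt (1991) evaluate the dual-index policy. Song and Zipkin (2009) explain its product form and extend the analysis to more general supply systems.

*Performance guarantees.* Xin and Goldberg (2018) prove that tailored base-surge policies are asymptotically optimal as the slow lead time grows. In our model with $K=2$, Xin (2022) lets the lead-time difference and the premium grow in proportion and obtains the factor 1.79. Tong and Xu (2026) improve it to 1.599528, and to 1.248977 for sufficiently large backlog costs. They leave finite-parameter bounds open.

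In periodic review with two suppliers and general demand, Hu (2026b) proves the factor $e/(e-1)$ for the better of the capped base-surge and dual-index families. He also shows that the dual-index family alone has no constant guarantee over all demand distributions, so some assumption on demand is needed in results like ours. For the single-supplier lost-sales model with Poisson demand, Hu (2026a) proves a tight $\sqrt2$ guarantee for base-stock policies.

*Techniques.* Besbes et al. (2022) and Elmachtoub and Shi (2023) analyze static pricing in Erlang loss systems by building a product-form policy from the average rates of a dynamic policy. Our construction uses the same device with inflated rates. Our treatment of the benchmark over one lead-time window follows the averaging and convexity arguments of Xin and Goldberg (2016, 2018). Tong and Xu (2026) retain mean constraints inside that window and use the convex order, as we do. Our worst-case instances adapt the comparison of base-stock and constant-order policies in Reiman (2004), whose lost-sales version has the same limiting ratio (see Hu 2026a).

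## 2. Model and Preliminaries

Cumulative demand $D(\cdot)$ is a Poisson process with rate $\lambda$. There are $K\ge2$ suppliers with lead times $0\le L_1<\dots<L_K$ and unit premiums $c_1>\dots>c_K=0$. As usual, prices are measured relative to the slowest supplier.

A policy specifies the cumulative quantity $O_k(s)$ ordered from supplier $k$ by time $s$. Each $O_k$ is nondecreasing and vanishes before time 0. The value $O_k(s)$ may depend on the demand up to time $s$ and on independent randomization. Fractional orders are allowed, although every policy we construct orders whole units. The net inventory is
$$I(s)=\sum_{k=1}^K O_k(s-L_k)-D(s).$$
Let $G(x)=hx^++bx^-$, where $h,b>0$ are the holding and backlog cost rates. The cost of a policy is
$$\limsup_{\tau\to\infty}\frac1\tau\,\mathbb E\Big[\int_0^\tau G(I(s))\,ds+\sum_{k<K}c_kO_k(\tau)\Big],$$
and $\mathcal C^*$ is the infimum over all policies. Rescaling time multiplies $h$ and all average costs by the same number, so we take $\lambda=1$.

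Let $Q$ be the number of outstanding units, and let $Q_k$ be the number whose remaining lead time exceeds $L_k$. An **index policy** has a level $S\in\mathbb Z$ and caps $m_1,\dots,m_{K-1}\in\mathbb Z_{\ge0}$. After an initial adjustment, it keeps $I+Q=S$ by ordering one unit at each demand. The order goes to the fastest supplier $k$ with $Q_k=m_k$, and to supplier $K$ if there is none. Equivalently, the policy keeps the $k$th inventory position $S-Q_k$ at or above $S-m_k$. We let $\mathcal C^{idx}$ be the infimum of the cost over index policies.

Setting $m_n=0$ gives a policy that uses only suppliers $1,\dots,n$. For $n\le K$, put
$$T=L_n,\qquad t_k=T-L_k\quad(k\le n),$$
so that $0=t_n<\dots<t_1\le T$. Let $N$ be a unit-rate Poisson process.

**Lemma 1.** *Consider the index policy on suppliers $1,\dots,n$ with caps $m=(m_1,\dots,m_{n-1})$. In steady state, $(Q_1,\dots,Q_{n-1},Q)$ is distributed as $(N(t_1),\dots,N(t_{n-1}),N(T))$ conditioned on $N(t_k)\le m_k$ for all $k<n$. The fraction of orders sent to suppliers slower than $k$ is the steady-state probability that $Q_i<m_i$ for all $i\le k$.*

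Product forms of this type are due to Moinzadeh and Schmidt (1991) and Song and Zipkin (2009). Appendix A gives a short proof for completeness. We write $Z(m)$ for the probability of the conditioning event.

## 3. A Factor of Two for Any Number of Suppliers

Fix a benchmark policy with finite cost, a horizon $\tau>L_K$, and $\varepsilon>0$. The benchmark need not have a steady state, so we observe it at an independent time $U$ that is uniform on $[L_K,\tau]$. Define
$$\nu_k=\frac{\mathbb E\,O_k(\tau)}{\tau-L_K}+\varepsilon\quad(k<K),\qquad B=\mathbb E\,G(I(U))+\sum_{k<K}c_k\nu_k .$$
As $\tau\to\infty$ and $\varepsilon\to0$, the limit superior of $B$ is at most the cost of the benchmark. It therefore suffices to bound $\mathcal C^{idx}$ in terms of $B$.

**Index Policy Construction.** Fix $r\in[1,2]$. We use $r=2$ in this section and $r=\sqrt2$ in Section 4. Let
$$\ell_k=r(\nu_1+\dots+\nu_k),\qquad \alpha_k=1-\ell_k\qquad(k<K).$$
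Let $n$ be the first index with $\ell_n\ge1$, or $n=K$ if there is none. We use only suppliers $1,\dots,n$. For each $k<n$, we want to send a fraction $\ell_k$ of the orders to the $k$ fastest suppliers.

Integer caps may not achieve these fractions exactly, so we mix over caps. Given reals $a_1,\dots,a_{n-1}\ge0$, round each $a_k$ independently to a neighboring integer $M_k$ with mean $a_k$. Then
$$f_k(j):=\mathbb P(M_k\ge j)=\min\{1,(a_k+1-j)^+\}.$$
Let $Z=\mathbb E\prod_{k<n}f_k(N(t_k))$, and give the cap vector $m$ the weight $\mathbb P(M=m)Z(m)/Z$. By Lemma 1, the pipeline counts under this mixture have the law of $N$ reweighted by $\prod_{k<n}f_k(N(t_k))/Z$. The next lemma shows that the target fractions can be met. Proofs omitted from this section are in Appendix C.

**Lemma 2.** *There are $a_1,\dots,a_{n-1}\ge0$ such that, for every $k<n$, the mixture sends a fraction $\alpha_k$ of its orders to suppliers slower than $k$. That is,*
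$$\frac1Z\,\mathbb E\Big[\prod_{i\le k}f_i(N(t_i)+1)\prod_{k<i<n}f_i(N(t_i))\Big]=\alpha_k. \tag{1}$$

We fix these $a_k$. Since $\ell_k\ge1$ for $n\le k<K$, the mixture pays premiums at rate
$$c_n+\sum_{k<n}(c_k-c_{k+1})\ell_k\le\sum_{k<K}(c_k-c_{k+1})\ell_k=r\sum_{k<K}c_k\nu_k. \tag{2}$$
The mixture is only a proof device. Its cost is an average of the costs of deterministic index policies, so it is at least $\mathcal C^{idx}$.

**Main Result.** Our first theorem holds without any condition on the parameters.

**Theorem 1.** *For any number of suppliers, lead times, and costs, $\mathcal C^{idx}\le2\,\mathcal C^*$.*

In view of (2), it remains to bound holding and backlog costs. The key observation is that the lowest unit of mass of the weighted Poisson count has a geometrically decaying tail throughout the lead time. The decay rate is set by the fraction of expedited orders. It is fast enough to offset everything the benchmark can gain from its own expediting.

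**Comparison to Prior Results.** The bounds of Xin (2022) and Tong and Xu (2026) hold in a limit and need the option of a tailored base-surge policy. Theorem 1 holds at all parameter values and uses the index policy alone. The periodic-review bound of Hu (2026b) has a smaller constant and allows general demand, but it also needs two policy families and is limited to $K=2$.

### 3.1. Proof of Theorem 1

Lemmas 3–6 hold for every $r\in[1,2]$, and we use them again in Section 4.

We first describe the benchmark during the $T$ time units before $U$. For $t\in[0,T]$, let $s_t=U-T+t$ and
$$X(t)=D(s_t)-\sum_{k=1}^K O_k(\min\{s_t,\,U-L_k\}).$$
This is the demand so far, minus the units ordered so far that will arrive by time $U$. In particular, $X(T)=-I(U)$. We call $[t_{k+1},t_k]$ *stage $k$*, so the stages occur in the order $n-1,\dots,1$. Let $\ell(t)=\ell_k$ inside stage $k$, and let $\ell(t)=0$ for $t>t_1$.

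**Lemma 3.** *For $t<t'$, we have $X(t')=X(t)+\Delta-R$, where $\Delta$ is Poisson with mean $t'-t$ and independent of $X(t)$, $R\ge0$, and $r\,\mathbb ER\le\int_t^{t'}\ell(u)\,du$.*

Define
$$g(t)=r\,\mathbb EX(T)-\int_t^T(r-\ell(u))\,du,\qquad V(t,z)=\mathbb E\big(z+g(t)-rX(t)\big)^+ .$$
Lemma 3 gives $r\,\mathbb EX(t)\le g(t)$. By Jensen's inequality,
$$V(t,z)\ge z^+. \tag{3}$$
For an integrable random variable $Y$, define
$$W_Y(z)=\mathbb E(z+\mathbb EY-Y)^+=z+\mathbb E(Y-\mathbb EY-z)^+ . \tag{4}$$
For $\delta\ge0$, we say that $Y$ is **$\delta$-covered at time $t$** if
$$W_Y(z+\delta)-\delta\le V(t,z)\qquad\text{for all }z\in\mathbb R .$$
The next lemma shows that $\delta$ can be read as a number of extra units of stock.

**Lemma 4.** *If $Q_1$, distributed as under the mixture, is $\delta$-covered at time $t_1$, then $\mathcal C^{idx}\le rB+\delta h$.*

*Proof.* We have $Q=Q_1+\Delta$ with $\Delta$ independent of $Q_1$ and Poisson with mean $L_1$. On $[t_1,T]$, Lemma 3 holds with $R=0$. Hence
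$$V(T,z)=\mathbb E\,V\big(t_1,z-r(\Delta-L_1)\big)\ge\mathbb E\,V\big(t_1,z-(\Delta-L_1)\big)\ge W_Q(z+\delta)-\delta .$$
The first inequality holds because $V(t_1,\cdot)$ is convex, $\Delta-L_1$ has mean zero, and $r\ge1$.

Take $z=r\,\mathbb EI(U)$ and $S=\mathbb EQ+z+\delta$. Then
$$\mathbb E(S-Q)^+\le r\,\mathbb E\,I(U)^++\delta,\qquad \mathbb E(S-Q)=r\,\mathbb EI(U)+\delta .$$
Since $G(x)=(h+b)x^+-bx$, it follows that $\mathbb EG(S-Q)\le r\,\mathbb EG(I(U))+\delta h$. Because $Q$ is an integer, $G(S-Q)$ is affine in $S$ between consecutive integers. We may therefore round $S$ at random without changing the expected cost. Adding (2) completes the proof. ∎

If $n=1$, then $Q_1=0$ is 0-covered by (3), and Lemma 4 gives $\mathcal C^{idx}\le rB$. We assume $n\ge2$ from now on.

We next describe the index policy over the same window. For $t$ in stage $k$ and $j\in\mathbb Z$, let
$$p^k_j(t)=\frac1Z\,\mathbb E\Big[\mathbf 1\{N(t)=j\}\prod_{k<i<n}f_i(N(t_i))\Big],\qquad F^k_j(t)=\sum_{i\le j}p^k_i(t).$$
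These weights include only the caps already passed, but they are divided by the final constant $Z$. Their total is constant during the stage and lies in $(1,1/Z]$. They satisfy
$$\frac{d}{dt}p^k_j=p^k_{j-1}-p^k_j,\qquad p^{k-1}_j(t_k)=f_k(j)\,p^k_j(t_k). \tag{5}$$
For $k=1$, the second identity defines $p^0(t_1)$, which is the distribution of $Q_1$.

**Lemma 5.** *Let $1\le k<n$ and $j\in\mathbb Z$.*

*(i) If $t$ is in stage $k$ and $F^k_j(t)<1$, then $F^k_{j-1}(t)\le\alpha_kF^k_j(t)$.*

*(ii) We have $\min\{F^{k-1}_j(t_k),1\}=\min\{F^k_j(t_k),1\}$.*

*Proof.* (i) We may assume $j\ge0$ and, by continuity, that $t$ is interior to the stage. We drop $k$ and $t$ from the notation.

The sequence $(p_i)_{i\ge0}$ is positive and log-concave. Indeed, it is obtained by convolving with Poisson distributions and multiplying by the log-concave sequences $f_{n-1},\dots,f_{k+1}$, and both operations preserve log-concavity. Thus $\rho_i=p_{i-1}/p_i$ is nondecreasing in $i\ge0$.

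Let
$$\eta_i=\mathbb E\prod_{q\le k}f_q\big(i+N(t_q)-N(t)\big)\in[0,1].$$
The definition of $Z$ gives $\sum_ip_i\eta_i=1$, and (1) gives $\sum_ip_i\eta_i\rho_i=\sum_ip_i\eta_{i+1}=\alpha_k$. The numbers
$$d_i=p_i\eta_i-p_i\mathbf 1\{i\le j\}/F_j$$
sum to zero. They are nonpositive for $i\le j$, since $F_j<1$, and nonnegative for $i>j$. Therefore
$$0\le\sum_id_i(\rho_i-\rho_j)=\alpha_k-F_{j-1}/F_j .$$

(ii) For $j\le\lfloor a_k\rfloor$, the two partial sums are equal. For larger $j$, the sum $F_j^{k-1}(t_k)$ is the total weight, so $F^k_j(t_k)\ge F^{k-1}_j(t_k)\ge1$. ∎

The last ingredient says that a sufficiently thin lower tail keeps a distribution covered throughout a stage.

**Lemma 6.** *Fix a stage $k$, a number $\beta\in(0,1]$, and a distribution function $\Phi$ that is supported on $[-1,0]$ and continuous except possibly at $0$. Let*
$$F(t,y)=\sum_jp^k_j(t)\,\Phi(y-j),$$
*and let $Y_t$ have distribution function $\min\{F(t,\cdot)/\beta,1\}$. Suppose that $\psi:[0,r]\to[0,1]$ satisfies*
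$$F(t,y-s)\le\psi(s)F(t,y)\qquad\text{whenever }F(t,y)<\beta\text{ and }0\le s\le r, \tag{6}$$
$$\int_0^r\psi(s)\,ds\le r-\ell_k . \tag{7}$$
*If $Y_{t_{k+1}}$ is $\delta$-covered at time $t_{k+1}$, then $Y_{t_k}$ is $\delta$-covered at time $t_k$.*

Now take $r=2$. In every stage, apply Lemma 6 with $\beta=1$ and $\Phi(x)=\mathbf 1\{x\ge0\}$, so that $F(t,y)=F^k_{\lfloor y\rfloor}(t)$. By Lemma 5(i), condition (6) holds with $\psi=1$ on $[0,1)$ and $\psi=\alpha_k$ on $[1,2]$. Its integral is $1+\alpha_k=2-\ell_k$, so (7) holds as well.

At time 0 we have $Y_0=0$, which is 0-covered by (3). By Lemma 5(ii), each stage starts with the distribution on which the previous stage ended, and the last stage ends with the distribution of $Q_1$. Hence $Q_1$ is 0-covered at time $t_1$. Lemma 4 gives $\mathcal C^{idx}\le2B$, which proves Theorem 1. ∎

## 4. The Sharp Constant

The function $\psi$ used above equals 1 on $[0,1)$, because the distribution function of an integer variable is flat between integers. In this section we remove that loss by spreading each atom over a unit interval. This changes only the analysis. The policy is the one from Section 3, now with $r=\sqrt2$.

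**Main Result.** The smoothing costs at most two units of stock per stage, and one more at the start.

**Theorem 2.** *For any number of suppliers, lead times, and costs,*
$$\mathcal C^{idx}\le\sqrt2\,\mathcal C^*+(2K-1)h .$$

The constant is the best possible, as we show in Appendix B.

**Theorem 3.** *Fix $K\ge2$, $h,b>0$, $1\le\gamma<\sqrt2$, and $A\ge0$. There are lead times and premiums for which $\mathcal C^{idx}>\gamma\,\mathcal C^*+Ah$.*

**Comparison to Prior Results.** In the regime of Xin (2022) and Tong and Xu (2026), $K=2$ and $\mathcal C^*$ grows like the square root of the premium. The additive term is then negligible, and Theorem 2 lowers the factor 1.599528 to $\sqrt2\approx1.414$ using the dual-index policy alone. The factor 1.248977 for large backlog costs is consistent with Theorem 3, because it allows tailored base-surge policies.

The lost-sales model of Hu (2026a) corresponds to $K=2$, $L_1=0$, and $b=\infty$. His bound for that case has no additive term. Theorem 2 shows that the same constant governs all backlog costs, all lead times, and any number of suppliers.

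### 4.1. Proof of Theorem 2

Let $r=\sqrt2$. In stage $k$, let $\theta_k=-\log\alpha_k>0$ and apply Lemma 6 with
$$\beta=\alpha_k,\qquad \Phi_k(x)=\frac{e^{\theta_k(x+1)}-1}{e^{\theta_k}-1}\quad(-1\le x\le0),\qquad\psi(s)=e^{-\theta_ks}.$$
Denote the resulting function and random variable by $\tilde F^k(t,y)$ and $Y^k_t$. Note that $\tilde F^k(t,j)=F^k_j(t)$ at integers $j$.

**Lemma 7.** *These choices satisfy (6) and (7).*

*Proof.* We drop $k$ and $t$. Suppose $\tilde F(y)<\alpha$, and take an integer $j\le\lceil y\rceil$. Then $F_{j-1}\le\tilde F(y)<\alpha$. It follows that $F_{j-1}\le\alpha F_j$. This is immediate if $F_j\ge1$, and it is Lemma 5(i) otherwise. On $(j-1,j)$,
$$\tilde F'-\theta\tilde F=\theta\Big(\frac{p_j}{e^\theta-1}-F_{j-1}\Big)=\frac{\theta\,(F_j-e^\theta F_{j-1})}{e^\theta-1}\ge0 .$$
Thus $e^{-\theta x}\tilde F(x)$ is nondecreasing for $x\le y$, which gives (6).

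Since $\ell_k=1-e^{-\theta}$, condition (7) is equivalent to
$$q(\theta):=e^{-r\theta}-1+r\theta-\theta(1-e^{-\theta})\ge0 .$$
We have $q(0)=q'(0)=0$. Using $r^2=2$ and $e^{-x}\ge1-x$,
$$q''(\theta)=e^{-\theta}\big(2e^{-(r-1)\theta}-2+\theta\big)\ge(3-2\sqrt2)\,\theta e^{-\theta}\ge0 .$$
Hence $q\ge0$ on $[0,\infty)$. ∎

The distributions at the end of one stage and the start of the next are now different. The following lemma, proved in Appendix D, shows that they are close. We set $Y^0_{t_1}=Q_1$.

**Lemma 8.** *For $1\le k<n$, there is a coupling in which $Y^k_{t_k}\le Y^{k-1}_{t_k}\le Y^k_{t_k}+2$.*

Two facts follow from (3) and the second expression in (4).

- If $Y-\mathbb EY\le\delta$ almost surely, then $Y$ is $\delta$-covered at every time.
- If $Y$ is $\delta$-covered and $Y\le Y'\le Y+2$, then $Y'$ is $(\delta+2)$-covered at the same time, because $Y'-\mathbb EY'-2\le Y-\mathbb EY$.

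The initial variable $Y^{n-1}_0$ lies in $[-1,0]$, so it is 1-covered. By Lemmas 6 and 7, the value of $\delta$ is preserved within each stage. By Lemma 8, it increases by at most 2 at the end of each of the $n-1$ stages. Hence $Q_1$ is $(2n-1)$-covered at time $t_1$. Lemma 4 gives $\mathcal C^{idx}\le\sqrt2B+(2n-1)h$, which proves Theorem 2. ∎

### 4.2. Where Does $\sqrt2$ Come From?

The following explanation is informal and is not used in the proofs. Under an index policy, each demand disturbs the inventory twice. It first removes a unit, and it later causes a delivery. When the lead time is long, the deliveries resemble a second, independent Poisson stream. A policy that spaces its slow orders evenly avoids this second source of noise. The index policy thus faces twice the variance, and costs in a large system scale with the standard deviation. Each demand causes exactly one delivery however many suppliers there are, which suggests why the constant does not grow with $K$.

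## 5. Conclusion

We have shown that one base-stock level per supplier is enough to come within a factor of two of the optimal multi-sourcing policy under Poisson demand. Up to the cost of holding $2K-1$ units, the exact worst-case factor is $\sqrt2$.

We do not know whether the additive term can be removed. The supremum of $\mathcal C^{idx}/\mathcal C^*$ over all instances, including those whose optimal cost is only a few multiples of $h$, is therefore only known to lie in $[\sqrt2,2]$. It would also be useful to find near-optimal index parameters in time polynomial in $K$.

## References

Allon G, Van Mieghem JA (2010) Global dual sourcing: Tailored base-surge allocation to near- and offshore production. *Management Science* 56(1):110–124.

Besbes O, Elmachtoub AN, Sun Y (2022) Static pricing: Universal guarantees for reusable resources. *Operations Research* 70(2):1143–1152.

Efron B (1965) Increasing properties of Pólya frequency functions. *Annals of Mathematical Statistics* 36(1):272–279.

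Elmachtoub AN, Shi J (2023) The power of static pricing for reusable resources. arXiv:2302.11723.

Feng Q, Sethi SP, Yan H, Zhang H (2006) Are base-stock policies optimal in inventory problems with multiple delivery modes? *Operations Research* 54(4):801–807.

Fukuda Y (1964) Optimal policies for the inventory problem with negotiable leadtime. *Management Science* 10(4):690–708.

Hu M (2026a) A tight $\sqrt2$ guarantee for base stock and a 1.6 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576.

Hu M (2026b) An $e/(e-1)$ guarantee for capped base-surge or dual-index policies in periodic-review dual-sourcing. arXiv:2612.43377.

Moinzadeh K, Schmidt CP (1991) An $(S-1,S)$ inventory system with emergency orders. *Operations Research* 39(2):308–321.

Reiman MI (2004) A new and simple policy for the continuous review lost sales inventory model. Unpublished manuscript, Bell Labs.

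Song JS, Zipkin P (2009) Inventories with multiple supply sources and networks of queues with overflow bypasses. *Management Science* 55(3):362–372.

Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

Veeraraghavan S, Scheller-Wolf A (2008) Now or later: A simple policy for effective dual sourcing in capacitated systems. *Operations Research* 56(4):850–864.

Whittemore AS, Saunders SC (1977) Optimal inventory under stochastic demand with two supply options. *SIAM Journal on Applied Mathematics* 32(2):293–305.

Xin L (2022) 1.79-approximation algorithms for continuous review single-sourcing lost-sales and dual-sourcing inventory models. *Operations Research* 70(1):111–128.

Xin L, Goldberg DA (2016) Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. *Operations Research* 64(6):1556–1565.

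Xin L, Goldberg DA (2018) Asymptotic optimality of tailored base-surge policies in dual-sourcing inventory systems. *Management Science* 64(1):437–452.

## Appendix A. The Product Form

**Proof of Lemma 1.** The state is the finite set $\omega\subset(0,T]$ of remaining lead times. Let $\Omega$ be the set of states with $|\omega\cap(L_k,T]|\le m_k$ for all $k<n$. We show that the unit-rate Poisson law on $(0,T]$, restricted to $\Omega$, is invariant.

Fix $s>0$. The policy maps the initial state and the demand epochs in $(0,s]$ to the state at time $s$ and the delivery epochs in $(0,s]$. Both pairs lie in the same space. We give this space the product of the restricted Poisson law and the unit-rate Poisson law on $(0,s]$. This measure has constant density $e^{-T-s}$ with respect to Lebesgue measure on unordered configurations. The map preserves the total number of points, and on each of countably many measurable pieces it translates every point by a constant. It therefore preserves the measure on each piece.

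The map is also injective outside a null set, because the history can be recovered by running time backward. Units re-enter the pipeline at their delivery epochs, and their remaining lead times increase. A unit that reaches $T$ has just been ordered. A unit that reaches $L_k$ with $k<n$ has just been ordered if and only if $m_k$ other units lie above $L_k$. Indeed, an order from supplier $k$ requires $Q_k=m_k$, whereas a unit that came from above $L_k$ leaves at most $m_k-1$ units there. Since the measure is finite, the map preserves it.

Any gap of length $T$ in the demand empties the pipeline, so the process is regenerative with finite mean cycle length. Also, $Q$ is at most the demand of the last $T$ time units. The invariant law therefore gives the long-run averages. Setting $N(t)=|\omega\cap(T-t,T]|$ gives the stated distribution. The order fractions follow because Poisson arrivals see time averages. ∎

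## Appendix B. Worst-Case Instances

**Proof of Theorem 3.** Take $L_1=0$ and $L_k=L+k-2$ for $k\ge2$. Let $c_1=c>1$, and fix the other premiums in $[0,1)$. Let $\zeta$ be exponential with mean one, and put $\kappa=\min_y\mathbb EG(y+\zeta)>0$. Since $G$ is positively homogeneous, $\min_y\mathbb EG(y+\zeta/\theta)=\kappa/\theta$. Note also that $G$ is $(h+b)$-Lipschitz.

*Upper bound on $\mathcal C^*$.* Given $\theta>0$, let $\alpha=(1-e^{-\theta})/\theta$. Order one unit from supplier $K$ every $1/\alpha$ time units. Order one unit from supplier 1 whenever a demand would take the net inventory below an integer level $S_1$.

After an initial transient, $J=I-S_1$ is the number of customers in a D/M/1 queue. Its time-average law is $\mathbb P(J\ge i)=\alpha e^{-\theta(i-1)}$ for $i\ge1$ (see, e.g., Tong and Xu 2026). Since $e^{-\theta}\le\alpha\le1$, we can couple $J$ so that $\lfloor\zeta/\theta\rfloor\le J\le\lfloor\zeta/\theta\rfloor+1$, and hence $|J-\zeta/\theta|\le1$. Supplier 1 is used at rate $1-\alpha\le\theta/2$. Choosing the best integer $S_1$ and $\theta=\sqrt{2\kappa/c}$ gives, for every $L$,
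$$\mathcal C^*\le\frac\kappa\theta+\frac{c\theta}2+2(h+b)=\sqrt{2\kappa c}+2(h+b). \tag{8}$$

*Lower bound on $\mathcal C^{idx}$.* For an index policy, let $J=m_1-Q$ and $S_1=S-m_1$. The cost is at least $\mathbb EG(S_1+J)+c\,\mathbb P(J=0)$.

By Lemma 1, $Q$ is distributed as $Q'+N'$ conditioned on being at most $m_1$. Here $N'$ is Poisson with mean $L$, and $Q'$ is an independent log-concave variable, namely $N(t_2)$ conditioned on the other caps. Let $p_j=\mathbb P(Q'+N'=j)$. Then
$$\rho_j:=\frac{p_{j-1}}{p_j}=\frac1L\,\mathbb E[N'\mid Q'+N'=j].$$
For independent log-concave integer variables, the conditional mean of each one is nondecreasing in their sum (Efron 1965). Hence $0\le\rho_j-\rho_{j-1}\le1/L$. With the convention $\rho_j=0$ for $j\le0$,
$$\mathbb P(J=i+1)=\rho_{m_1-i}\,\mathbb P(J=i)\qquad(i\ge0).$$

Fix $c$. Let $L\to\infty$ along a sequence of index policies whose costs approach $\liminf_L\mathcal C^{idx}$. This limit is at most $c$, the cost of the policy with $m_1=S=0$. Thus $S_1+J$ is tight, and the largest atom of $J$ is bounded away from zero. Pass to a subsequence along which $\rho_{m_1}\to\rho\in[0,\infty]$.

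Suppose $\rho\ge1$, and let $i^*$ be a mode of $J$. Either $i^*=0$ or $\rho_{m_1-i^*+1}\ge1$. In both cases, $\rho_{m_1-i^*-j}\ge1-o(1)$ for each fixed $j\ge0$. Then arbitrarily many atoms are nearly as large as the largest one, a contradiction.

So $\rho=e^{-\theta}$ for some $\theta\in(0,\infty]$. The ratios $\rho_{m_1-i}$ are at most $\rho_{m_1}$ and converge to $\rho$, so $J$ converges in distribution to $\lfloor\zeta/\theta\rfloor$. The levels $S_1$ are then bounded, and we may take them constant. By Fatou's lemma,
$$\liminf_{L\to\infty}\mathcal C^{idx}\ge\inf_{\theta\in(0,\infty]}\Big\{\frac\kappa\theta+c(1-e^{-\theta})\Big\}-(h+b).$$

Now let $c\to\infty$. For $\theta\ge c^{-1/4}$, the expression in braces is at least $(1-o(1))c^{3/4}$. For smaller $\theta$, it is at least $\kappa/\theta+c\theta(1-c^{-1/4}/2)\ge(2-o(1))\sqrt{\kappa c}$. Hence $\liminf_L\mathcal C^{idx}\ge(2-o(1))\sqrt{\kappa c}$. Since $\gamma\sqrt2<2$, comparing with (8) proves the theorem for large $c$ and then large $L$. ∎

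## Appendix C. Proofs in Section 3

**Proof of Lemma 2.** By Lemma 1, the left side of (1) is the fraction of orders that the mixture sends to suppliers slower than $k$. Write it as $1-\varphi_k(a)$. The function $\varphi_k$ is continuous in $a$.

Take an integer $\bar a>T/\varepsilon$. By Brouwer's theorem, the map sending $a$ to the projection of $(a_k+\varphi_k(a)-\ell_k)_{k<n}$ onto $[0,\bar a]^{n-1}$ has a fixed point $a$. At this point, $\varphi_k=\ell_k$ if $0<a_k<\bar a$. Also, $\varphi_k\le\ell_k$ if $a_k=0$, and $\varphi_k\ge\ell_k$ if $a_k=\bar a$.

If $a_k=0$, then $f_k(j+1)=0$ for all $j\ge0$. This gives $\varphi_k=1>\ell_k$, which is impossible.

Suppose next that $k$ is the smallest index with $a_k=\bar a$. Then $\varphi_{k-1}=\ell_{k-1}$, where $\varphi_0=\ell_0=0$. Supplier $k$ therefore receives a fraction at least $\ell_k-\ell_{k-1}\ge\varepsilon$ of the orders. But this supplier is used only when $Q_k=\bar a$, and $\mathbb P(Q_k=\bar a)\le\mathbb EQ/\bar a\le T/\bar a<\varepsilon$. This is again impossible, so every coordinate is interior and (1) holds. ∎

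**Proof of Lemma 3.** Let $\Delta=D(s_{t'})-D(s_t)$. Given $U$, the variable $X(t)$ is determined by the history up to $s_t$, and $\Delta$ is Poisson with mean $t'-t$ and independent of that history. Thus $\Delta$ is independent of $X(t)$.

The remainder $R$ is the increase in the order terms of $X$, so $R\ge0$. The term of supplier $k$ is constant if $k\ge n$, and it is constant after $t_k$ if $k<n$. Let $o_k=\mathbb EO_k$. For $t<t'\le t_k$, the expected increase of this term is
$$\frac1{\tau-L_K}\int_{L_K}^{\tau}\big[o_k(u-T+t')-o_k(u-T+t)\big]du\le\frac{(t'-t)\,o_k(\tau)}{\tau-L_K}\le(t'-t)\nu_k .$$
Summing over the suppliers gives $r\,\mathbb ER\le\int_t^{t'}\ell(u)\,du$. Since $X(T)$ is integrable, so is every $X(t)$. ∎

**Proof of Lemma 6.** Let $\Pi(t,y)=\int_{-\infty}^yF(t,x)\,dx$. By (5),
$$\partial_t\Pi(t,y)=\Pi(t,y-1)-\Pi(t,y)\in[-1/Z,0], \tag{9}$$
and $F(t,y)$ is nonincreasing in $t$. Let $\bar y(t)=\inf\{y:F(t,y)\ge\beta\}$, which is finite because the total weight exceeds 1. Then $F(t,y)<\beta$ exactly when $y<\bar y(t)$. Let $\mu(t)=\mathbb EY_t$.

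*Step 1: the growth of the mean.* For $u<t$, the distribution functions of $Y_u$ and $Y_t$ both equal 1 from $\bar y(t)$ onward. Hence
$$0\le\mu(t)-\mu(u)=\int\big|\mathbb P(Y_u\le y)-\mathbb P(Y_t\le y)\big|\,dy\le\frac{\Pi(u,\bar y(t))-\Pi(t,\bar y(t))}{\beta}.$$
By (9), $\mu(t)$ and $W_{Y_t}(z)$ are Lipschitz in their arguments. Dividing by $t-u$ and letting $u\uparrow t$ gives, wherever $\mu$ is differentiable,
$$\mu'(t)\le\frac1\beta\int_0^1F(t,\bar y(t)-s)\,ds\le\int_0^1\psi(s)\,ds . \tag{10}$$
The last step follows by integrating (6) over $s\in[0,1]$ and letting $y\uparrow\bar y(t)$.

*Step 2: two differential inequalities.* Define
$$v(t,y)=V(t,y-g(t))=\mathbb E(y-rX(t))^+,\qquad w(t,y)=W_{Y_t}(y-g(t)+\delta)-\delta .$$
Both functions are Lipschitz in $(t,y)$, by Lemma 3 and Step 1. We know that $w\le v$ at time $t_{k+1}$, and we must show it at time $t_k$.

Lemma 3 gives $v(t',y)\ge\mathbb E\,v(t,y-r\Delta)$ for $t'>t$. Letting $t'\downarrow t$ shows that, wherever the derivative exists,
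$$\partial_tv(t,y)\ge v(t,y-r)-v(t,y). \tag{11}$$

Now consider a point $(t,y)$ with $w(t,y)>v(t,y)$, and let $\xi=y-g(t)+\delta+\mu(t)$. If $\xi\ge\bar y(t)$, then $w(t,y)=y-g(t)\le v(t,y)$ by (3). So $\xi<\bar y(t)$, and
$$w(t,y)=\Pi(t,\xi)/\beta-\delta,\qquad w(t,y-r)=\Pi(t,\xi-r)/\beta-\delta .$$
We exclude the null set of points $(t,y)$ at which $\xi$ is an integer or $\mu$ is not differentiable. At the remaining points $F$ is continuous near $(t,\xi)$, so the first formula also holds at nearby times. We may then differentiate it, using (9) and $g'=r-\ell_k$:
$$\begin{aligned}\beta\big[\partial_tw(t,y)-w(t,y-r)+w(t,y)\big]&=\int_1^rF(t,\xi-s)\,ds+\big(\mu'(t)-r+\ell_k\big)F(t,\xi)\\&\le\Big(\int_0^r\psi(s)\,ds-r+\ell_k\Big)F(t,\xi)\le0 .\end{aligned}\tag{12}$$
The first inequality uses (6) and (10), and the second uses (7).

*Step 3: comparison.* Let $\Gamma(t)=\sup_y\,(w(t,y)-v(t,y))^+$. This function vanishes at $t_{k+1}$. It is finite and Lipschitz, because $w$ and $v$ are Lipschitz in $t$ uniformly in $y$. By (11) and (12),
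$$\partial_t(w-v)^+(t,y)\le\Gamma(t)\qquad\text{for almost every }(t,y).$$
Integrating gives $(w-v)^+(t,y)\le\int_{t_{k+1}}^t\Gamma(u)\,du$ for almost every $y$, and then for every $y$ by continuity. Thus $\Gamma(t)\le\int_{t_{k+1}}^t\Gamma(u)\,du$, and Gronwall's inequality gives $\Gamma=0$ throughout the stage. ∎

## Appendix D. Proofs in Section 4

**Proof of Lemma 8.** All quantities are evaluated at time $t_k$. Let $\hat Y$ have distribution function $\min\{F^k_{\lfloor y\rfloor},1\}$. By Lemma 5(ii), this equals $\min\{F^{k-1}_{\lfloor y\rfloor},1\}$. We show that, in the usual stochastic order,
$$Y^k\le_{st}Y^{k-1}\le_{st}\hat Y\le_{st}Y^k+2 .$$
Coupling the variables through their quantiles then proves the lemma.

For the last inequality, let $j=\lfloor y\rfloor$. If $F^k_j\ge1$, then $\mathbb P(\hat Y\le y)=1$ and there is nothing to prove. Otherwise, since $y-2<j-1$, Lemma 5(i) gives
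$$\mathbb P(Y^k\le y-2)\le F^k_{j-1}/\alpha_k\le F^k_j=\mathbb P(\hat Y\le y).$$

Next, for $i\in\{k-1,k\}$ with $i\ge1$, we have $\tilde F^i(y)/\alpha_i\ge F^i_{\lfloor y\rfloor}$, so $Y^i\le_{st}\hat Y$. When $k=1$, this finishes the proof, because $Y^0=Q_1$ has the law of $\hat Y$. When $k\ge2$, it gives the middle inequality.

It remains to prove the first inequality for $k\ge2$. The distribution function of $Y^i$ is
$$\min\Big\{\sum_jp^i_j\,e^{\theta_i}\Phi_i(y-j),\,1\Big\}.$$
We have $p^k\ge p^{k-1}$ by (5), and $\theta_k>\theta_{k-1}$. For $x\in[-1,0]$,
$$e^{\theta_i}\Phi_i(x)=\int_0^{x+1}e^{\theta_iu}\,du\Big/\int_0^1e^{-\theta_iu}\,du ,$$
which is nondecreasing in $\theta_i$. Outside $[-1,0]$ this quantity equals $0$ or $e^{\theta_i}$, so it is nondecreasing there too. Hence the distribution function of $Y^k$ lies above that of $Y^{k-1}$. ∎
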